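\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lo}{\mathcal{L}_0}
\newcommand{\X}{\mathtt{X}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\G}{\mathtt{G}}
\newcommand{\vx}{\mathtt{x}}
\newcommand{\vy}{\mathtt{y}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\test}{\mathrm{test}}
\newcommand{\mk}{\mathsf{mark}}
\newcommand{\mt}{\mathsf{match}}
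\newcommand{\ld}{\mathsf{load}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\stp}{\mathsf{step}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\at}{\mathsf{at}}
\newcommand{\st}{\mathsf{state}}

\title{The decidability border for memoryful linear-time logics\\
over one-counter and pushdown automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A run of a one-counter or pushdown automaton is a data word whose data are counter values or stacks. Demri, Lazi\'c and Sangnier proved that model checking freeze LTL and first-order logic over such runs is decidable for deterministic one-counter automata, and undecidable when a nondeterministic one is part of the input. We settle decidability for each individual automaton. If its accepting runs meet only finite strongly connected components of the configuration graph, then even monadic second-order logic with order comparisons on data is decidable. Otherwise, model checking that one automaton is undecidable, already for freeze LTL with one register, the operators $\X$ and $\F$, and no propositional variable. This dichotomy holds for all pushdown automata, over finite and over infinite runs. For one-counter automata we obtain the exact degree: model checking freeze LTL or first-order logic is decidable, $\Sigma^0_1$-complete or $\Sigma^1_1$-complete, and the case can be recognised in nondeterministic logarithmic space. Finally, two first-order variables suffice for undecidability without propositions, over an automaton with one state. The earlier result used four variables.
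\end{abstract}

\section{Introduction}

\textit{Logics for data words.}
Freeze LTL extends linear-time temporal logic by registers, in which a formula can save the current datum for a later comparison. With one register, its satisfiability problem over finite data words is decidable~\cite{DL09}. So is satisfiability for first-order logic with data equality and two variables~\cite{BDMSS11}. Demri, Lazi\'c and Sangnier~\cite{DLS10} asked what happens when the data word must be an accepting run of a given one-counter automaton. For deterministic automata they proved \textsc{PSpace}-completeness, for freeze LTL and for first-order logic. For nondeterministic automata they proved $\Sigma^0_1$-completeness over finite runs and $\Sigma^1_1$-completeness over infinite runs. These lower bounds hold for \emph{pure} formulae, which do not mention control states, with one register and the operators $\X$ and $\F$. They also hold for pure first-order formulae with four variables.

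Later work varied the class of machines or the logic. Demri and Sangnier~\cite{DS10} examined reversal-bounded machines, flat machines and vector addition systems with states, obtaining in particular decidability for flat machines and undecidability without zero-tests. The flat fragment of freeze LTL is decidable over one-counter automata~\cite{LMOPW18}, and in fact \textsc{NExpTime}-complete~\cite{BQS19}. For the richer logic TPTL, model checking remains \textsc{PSpace}-complete over deterministic one-counter automata~\cite{FLQ17}; see also~\cite{FCFQ20}.

\medskip
\textit{Our motivations.}
These results concern classes of automata. The reduction of~\cite{DLS10} builds the simulated Minsky machine into the automaton, and it eliminates propositions by modifying the automaton again. It therefore does not tell whether a particular system can be verified. We ask exactly which automata have a decidable model-checking problem, and whether the answer depends on the logic.

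\medskip
\textit{Our contribution.}
We answer both questions for pushdown automata, where the datum is the whole stack. One-counter automata are the case of a single stack symbol. Call a strongly connected component of the configuration graph \emph{useful} if an accepting run visits it.
\begin{itemize}
\item If all useful components are finite, then model checking is decidable for monadic second-order logic, even with the order on counter values or the prefix order on stacks (Theorem~\ref{thm:dec}). This covers deterministic, flat and reversal-bounded automata at once.
\item For \emph{every other} automaton, model checking this fixed automaton is undecidable for pure freeze LTL with one register, $\X$ and $\F$ (Theorem~\ref{thm:hard}). So the border is the same for all logics between these two. In particular, the lower bounds of~\cite{DLS10} for freeze LTL hold for a fixed automaton with one state and two transitions.
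\item The components also determine the degree of undecidability, as shown in Figure~\ref{fig:summary} (Theorem~\ref{thm:main}). For one-counter automata the classification is complete.
\item For pure first-order formulae we lower the number of variables from four to two, again over the one-state automaton (Theorem~\ref{thm:fo2}).
\end{itemize}

\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
Useful infinite components & Finite runs & Infinite runs\\
\hline
none & decidable & decidable\\
\hline
some, but none with an accepting state & $\Sigma^0_1$-complete & $\Sigma^0_1$-complete (one-counter)\\
 & & $\Sigma^0_1$-hard (pushdown)\\
\hline
some with an accepting state & $\Sigma^0_1$-complete & $\Sigma^1_1$-complete\\
\hline
\end{tabular}
\caption{Model checking a fixed automaton against freeze LTL or first-order logic}
\label{fig:summary}
\end{figure}

The main difficulty is the lower bound. We cannot modify the automaton, and a pure formula sees neither its states nor whether a step goes up or down. We show that a formula can nevertheless recognise the summits of suitably pumped runs, and that distances in the tree of stacks make the simulation sound on all runs.

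\medskip
\textit{Plan of the paper.}
Sect.~\ref{sec:prel} fixes the models and the logics and analyses components. Sect.~\ref{sec:dec} contains the decision procedure. Sect.~\ref{sec:undec} contains the lower bounds and the resulting classification.

\section{Preliminaries}\label{sec:prel}

\subsection{Pushdown and one-counter automata}

A \emph{pushdown automaton} $\A=\langle Q,\Gamma,q_I,\delta,F\rangle$ has a finite set $Q$ of states, a finite stack alphabet $\Gamma$, an initial state $q_I$, accepting states $F\subseteq Q$, and transitions $\delta\subseteq Q\times L\times Q$, where
\[
L=\{\mathtt{push}_a,\mathtt{pop}_a\mid a\in\Gamma\}\cup\{\mathtt{ifzero},\mathtt{skip}\}.
\]
A \emph{configuration} is a pair $\langle q,s\rangle\in Q\times\Gamma^*$, and its \emph{height} is $|s|$. The instruction $\mathtt{push}_a$ appends $a$ to the stack. The instruction $\mathtt{pop}_a$ requires a final $a$ and removes it. The other two leave the stack unchanged, and $\mathtt{ifzero}$ requires it to be empty. When $|\Gamma|=1$ we speak of a \emph{one-counter automaton}, identify a stack with its height, and write $\mathtt{inc}$ and $\mathtt{dec}$. Without $\mathtt{skip}$, this is the model of~\cite{DLS10}.

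We denote a path of configurations by its sequence of transitions when its first configuration is clear. A \emph{run} is a path from $\langle q_I,\varepsilon\rangle$. An \emph{accepting $*$-run} is a finite run whose last state is in $F$. An \emph{accepting $\omega$-run} is an infinite run that visits $F$ infinitely often. Throughout, $\alpha$ ranges over $\{*,\omega\}$.

We view $\Gamma^*$ as a tree with an edge between $s$ and $sa$, and write $\dist$ for the distance in this tree. Every stack on a path extends a stack of least height on that path. Hence:
\begin{equation}\label{eq:diam}
\text{if the heights on a path differ by at most $h$, its stacks are at distance at most $2h$.}
\end{equation}

\subsection{LTL over runs}

Our lower bounds use the pure fragment of freeze LTL with one register, $\X$ and $\F$, which we call $\Lo$:
\[
\phi::=\up\mid\neg\phi\mid\phi\wedge\phi\mid\X\phi\mid\F\phi\mid\dn\phi .
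\]
Let $\rho$ be a run with stacks $s_0,s_1,\ldots$, and let $s$ be the content of the register. Besides the Boolean clauses, we have
\[
\begin{array}{lcl}
\rho,i\models_s\up &\text{iff}& s_i=s,\\
\rho,i\models_s\dn\phi &\text{iff}& \rho,i\models_{s_i}\phi,\\
\rho,i\models_s\X\phi &\text{iff}& i+1\text{ is a position and }\rho,i+1\models_s\phi,\\
\rho,i\models_s\F\phi &\text{iff}& \rho,j\models_s\phi\text{ for some position }j\ge i.
\end{array}
\]
We write $\G$ for $\neg\F\neg$. In a \emph{sentence}, every $\up$ is in the scope of some $\dn$, so $s$ is irrelevant. A run satisfies a sentence if the sentence holds at position $0$. Full freeze LTL also has the until operator, any number of registers, and the states as propositions.

\subsection{First-order and monadic second-order logic over runs}

The logic $\FO$ has variables for positions and atomic formulae $q(\vx)$, $\vx<\vy$, $\vx=\vy+1$, $\vx\sim\vy$ and $\vx\preceq\vy$. Here $q(\vx)$ says that the state at $\vx$ is $q$. The last two say that the stack at $\vx$ is equal to, respectively a prefix of, the stack at $\vy$. The logic $\MSO$ adds quantification over sets of positions. We write $\FO_2(\sim,<,+1)$ for the fragment of $\FO$ with two variables and without $\preceq$, and $\FO_2(\sim,<)$ when $+1$ is omitted too. A formula is \emph{pure} if it has no atom $q(\vx)$.

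We write $\A\models^\alpha\phi$ if some accepting $\alpha$-run of $\A$ satisfies $\phi$. For a logic $\mathcal L$, let
\[
\MC^\alpha(\A,\mathcal L)=\{\phi\mid\phi\text{ is a sentence of $\mathcal L$ and }\A\models^\alpha\phi\}.
\]
So the automaton is fixed and only the sentence is input. Hardness refers to computable many-one reductions.

A logic is \emph{between} $\Lo$ and $\FO$ if there are computable translations, preserving truth on runs, from $\Lo$ to it and from it to $\FO$. Full freeze LTL is such a logic~\cite[Sect.~2.3]{DLS10}. So is TPTL over one-counter automata: the values of a run form an interval, so comparisons between a difference of values and a constant are definable from $\preceq$.

Our decidability results rest on Rabin's theorem.

\begin{theorem}[\cite{Rabin69}]\label{thm:rabin}
Given a finite alphabet $\Delta$ and a monadic second-order sentence, it is decidable whether the sentence holds in the tree $\Delta^*$ with the successor functions $n\mapsto na$, $a\in\Delta$.
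\end{theorem}

\subsection{Components of the configuration graph}

A \emph{component} of $\A$ is a maximal set of mutually reachable configurations. It is \emph{$\alpha$-useful} if some accepting $\alpha$-run visits it, and \emph{accepting} if it contains a configuration with a state in $F$. We call $\A$ \emph{$\alpha$-tame} if all its $\alpha$-useful components are finite.

The first lemma is the classical pumping argument for pushdown automata, applied to a closed path.

\begin{lemma}\label{lem:pump}
Let $C$ be a component containing two configurations whose heights differ by more than $|Q|^2$, and let $c\in C$. There are states $p,q$, words $s\in\Gamma^*$ and $w\in\Gamma^+$, and sequences of transitions $x,u,y,v,z$ such that $c\xrightarrow{x}\langle p,s\rangle$, $\langle q,s\rangle\xrightarrow{z}c$, and for all $t\in\Gamma^*$,
\[
\langle p,t\rangle\xrightarrow{u}\langle p,tw\rangle,\qquad
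\langle p,t\rangle\xrightarrow{y}\langle q,t\rangle,\qquad
\langle q,tw\rangle\xrightarrow{v}\langle q,t\rangle .
\]
These three paths leave the prefix $t$ untouched.
\end{lemma}

\begin{proof}
Let $c_1,c_2\in C$ have heights $h_1$ and $h_2>h_1+|Q|^2$. Take a path $c\to^*c_1\to^*c_2\to^*c_1\to^*c$. For $h_1<h\le h_2$, let $[i_h,j_h]$ be the maximal interval around the displayed occurrence of $c_2$ on which the height is at least $h$. Both ends have height $h$. In this interval the lowest $h$ symbols are untouched, and no zero-test occurs because $h\ge1$.

There are more than $|Q|^2$ values of $h$. So for some $h<h'$, the positions $i_h,i_{h'}$ carry the same state $p$ and the positions $j_h,j_{h'}$ carry the same state $q$. Cut the path at $i_h,i_{h'},j_{h'},j_h$ to get $x,u,y,v,z$. Let $s$ and $sw$ be the stacks at $i_h$ and $i_{h'}$. The parts $u$ and $v$ never inspect $s$, and $y$ never inspects $sw$, so these prefixes can be replaced by any word.
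\end{proof}

The \emph{hills} $H_n=xu^nyv^nz$ all lead from $c$ to $c$, and their heights are unbounded. Consequently, \emph{a component is finite iff its heights differ by at most $|Q|^2$}.

\begin{example}\label{ex}
The following automata are $\alpha$-tame for both values of $\alpha$.
\begin{itemize}
\item Deterministic automata, in which each configuration has at most one successor. A component is then a single configuration or a cycle.
\item Flat automata, in which each state lies on at most one simple cycle of transitions. A closed path iterates one such cycle, whose effect on the height must be zero.
\item Reversal-bounded automata, whose runs alternate boundedly often between pushing and popping. A useful infinite component would allow arbitrarily many copies of $H_1$.
\end{itemize}
Now let $\U$ have a single state, initial and accepting, with an $\mathtt{inc}$ loop and a $\mathtt{dec}$ loop. Its only component is infinite and accepting. For the middle row of Figure~\ref{fig:summary}, make this state non-accepting and add a transition to a new accepting state that has only an $\mathtt{inc}$ loop.
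\end{example}

\begin{lemma}\label{lem:oca}
In a one-counter automaton, every infinite component contains configurations of all heights $h\ge|Q|$. In particular, there are at most $|Q|$ infinite components.
\end{lemma}

\begin{proof}
The heights in an infinite component $C$ form an interval $[m,\infty)$. Suppose that $m>|Q|$. Among the heights $m,\ldots,m+|Q|$ we find configurations $\langle q,n\rangle,\langle q,n+j\rangle\in C$ with $1\le j\le|Q|$. Paths inside $C$ have no zero-test, so lowering all of $C$ by $j$ gives a set of mutually reachable configurations. This set contains $\langle q,n\rangle$ and is therefore included in $C$, contradicting the minimality of $m$. The last claim holds because only $|Q|$ configurations have height $|Q|$.
\end{proof}

\begin{proposition}\label{prop:test}
It is decidable whether a pushdown automaton is $\alpha$-tame, and whether it has an $\alpha$-useful infinite accepting component. For one-counter automata both problems are in \textsc{NLogSpace}.
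\end{proposition}

\begin{proof}
A set of configurations is a $Q$-indexed family of subsets of $\Gamma^*$. Reachability is definable in monadic second-order logic over this tree, and so is the existence of an accepting $\alpha$-run through a configuration. By K\"onig's lemma, a set of nodes is infinite iff there is an infinite branch all of whose nodes have a descendant in the set. So Theorem~\ref{thm:rabin} applies.

By Lemmas~\ref{lem:pump} and~\ref{lem:oca}, the infinite components of a one-counter automaton are those that contain both some $\langle p,|Q|\rangle$ and some $\langle q,|Q|^2+|Q|+1\rangle$. Such a component is $\alpha$-useful iff an accepting $\alpha$-run visits $\langle p,|Q|\rangle$. It is accepting iff some closed path at $\langle p,|Q|\rangle$ visits $F$, which one extra bit of control can record. After guessing $p$ and $q$, we are left with a constant number of reachability and B\"uchi nonemptiness questions for one-counter automata, with counter values in unary. These are in \textsc{NLogSpace}~\cite{DG09}, a class closed under complement.
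\end{proof}

\section{Model checking automata with finite components}\label{sec:dec}

A run of a tame automaton may return to the same stack arbitrarily often. We shall still lay it out in a tree, in such a way that both time and data are definable. Reductions to Rabin's theorem by interpretation are a standard method for pushdown systems~\cite{MS85,MP11}. The point here is the choice of the layout.

\subsection{Encoding narrow runs in a tree}

A run is \emph{$b$-narrow} if its positions can be partitioned into intervals, finite or infinite in number and in length, such that:
\begin{itemize}
\item[(N1)] the first configurations of the intervals are pairwise distinct;
\item[(N2)] every stack in an interval is at distance at most $b$ from the first stack of that interval.
\end{itemize}

\begin{lemma}\label{lem:narrow}
Given $\A$, $b$, $\alpha$ and an $\MSO$ sentence $\phi$, it is decidable whether some $b$-narrow accepting $\alpha$-run of $\A$ satisfies $\phi$.
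\end{lemma}

\begin{proof}
Let $\Delta=\Gamma\uplus Q\uplus\{\#\}$. If an interval starts with $\langle q,s\rangle$, we represent its successive positions by the nodes $sq,\ sq\#,\ sq\#\#,\ldots$ of $\Delta^*$.

A \emph{label} is a tuple $(q',r,r',\tau)$ with $q'\in Q$, $r,r'\in\Gamma^*$, $|r|+|r'|\le b$ and $\tau\in\delta\cup\{\bot\}$. A \emph{code} is a set $P\subseteq\Gamma^*Q\#^*$ with a label on each of its nodes, subject to the following conditions.
\begin{itemize}
\item[(a)] The node $q_I$ is in $P$, and $n\#\in P$ implies $n\in P$.
\item[(b)] If $n=sq\#^j\in P$ has label $(q',r,r',\tau)$, then $s=tr$ for some $t$. We put $\conf(n)=\langle q',tr'\rangle$. When $j=0$, we require $\conf(n)=\langle q,s\rangle$.
\item[(c)] If the label of $n$ has $\tau=\bot$, then $n\#\notin P$, and $\nxt(n)$ is undefined. Otherwise $\tau$ leads from $\conf(n)$ to some configuration $\langle q'',s''\rangle$. We put $\nxt(n)=n\#$ if $n\#\in P$, and $\nxt(n)=s''q''$ if not. We require $\nxt(n)\in P$ and $\conf(\nxt(n))=\langle q'',s''\rangle$.
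\item[(d)] The partial map $\nxt$ is injective and $q_I$ is not in its range. The only subset of $P$ that contains $q_I$ and is closed under $\nxt$ is $P$.
\end{itemize}
By (d), iterating $\nxt$ from $q_I$ enumerates $P$ without repetition. By (b) and (c), the corresponding configurations form a run. The nonempty sets $P\cap sq\#^*$ are intervals of this run, and they witness that it is $b$-narrow.

Conversely, represent a $b$-narrow run as described at the start. By (N1), distinct positions get distinct nodes. By (N2), we can label each node with its state, suitable words $r,r'$, and the transition taken next, or $\bot$ at the last position. This gives a code of the run.

There are finitely many labels, so a code is a tuple of subsets of $\Delta^*$. The stack of $\conf(n)$ is a node definable from $n$: take the longest prefix of $n$ in $\Gamma^*$, remove $r$ and append $r'$. Hence $\nxt$ and conditions (a)--(d) are definable in monadic second-order logic. The order on positions is the transitive closure of $\nxt$. The relations $\sim$ and $\preceq$ are equality and the prefix order on the associated stacks. States are read from the labels, and the run is finite iff $\bot$ occurs. We can therefore compute a sentence over $\Delta^*$ saying that some code represents an accepting $\alpha$-run satisfying $\phi$. Theorem~\ref{thm:rabin} decides it.
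\end{proof}

\subsection{Upper bounds}

\begin{theorem}\label{thm:dec}
Given an $\alpha$-tame pushdown automaton $\A$ and an $\MSO$ sentence $\phi$, it is decidable whether $\A\models^\alpha\phi$.
\end{theorem}

\begin{proof}
Cut an accepting $\alpha$-run into maximal intervals that stay within one component. A run never returns to a component it has left, so (N1) holds. These components are finite, so by Lemma~\ref{lem:pump} the heights in each interval differ by at most $|Q|^2$. By~\eqref{eq:diam}, the run is $2|Q|^2$-narrow. Apply Lemma~\ref{lem:narrow}.
\end{proof}

No elementary algorithm exists for this problem. Automata with only $\mathtt{ifzero}$ transitions are tame, so the problem includes first-order satisfiability over words, which is nonelementary~\cite{Stockmeyer74}.

The same encoding gives an upper bound in one of the undecidable cases.

\begin{proposition}\label{prop:re}
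If a one-counter automaton $\A$ has no $\omega$-useful infinite accepting component, then $\MC^\omega(\A,\MSO)$ is in $\Sigma^0_1$.
\end{proposition}

\begin{proof}
An accepting $\omega$-run must leave every infinite component that it enters. By Lemma~\ref{lem:oca}, only finitely many of its positions lie in infinite components. The partition from the previous proof therefore shows that the run is $b$-narrow for some $b$. It suffices to apply Lemma~\ref{lem:narrow} with $b=0,1,2,\ldots$ until the answer is positive.
\end{proof}

\section{Model checking automata with an infinite component}\label{sec:undec}

We now prove the converse of Theorem~\ref{thm:dec}, for the weakest of our temporal logics.

\begin{theorem}\label{thm:hard}
Let $\A$ be a pushdown automaton with an $\alpha$-useful infinite component $C$. Then $\MC^\alpha(\A,\Lo)$ is $\Sigma^0_1$-hard. If $\alpha=\omega$ and $C$ is accepting, it is $\Sigma^1_1$-hard.
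\end{theorem}

Fix $\A$, $\alpha$ and $C$. Choose $c\in C$, with an accepting state if $C$ is accepting. Fix the objects given by Lemma~\ref{lem:pump}, and put $\ell=|w|\ge1$ and $\lambda=|u|\ge1$. We first show how sequences of numbers can be written into runs of $\A$ and read by pure formulae. We then use such sequences to simulate a counter machine.

\subsection{Marking summits with a pure formula}

\begin{lemma}\label{lem:mark}
Given $K\ge1$, one can compute a sentence $\mk$ of $\Lo$ with the properties below. For a run of $\A$, let $i_0<i_1<\cdots$ be the positions where $\mk$ holds, called \emph{marks}. For $0\le k\le K$, let $e(m,k)$ be the stack at position $i_m+k\lambda$.
\begin{itemize}
\item[(A)] In every run these positions exist, no mark lies in $(i_m,i_m+K\lambda]$, and
\[
\dist(e(m,k),e(m,k'))=|k-k'|\,\ell .
\]
\item[(B)] For every nonempty finite sequence $n_0,n_1,\ldots$ of natural numbers, there is an accepting $\alpha$-run that has exactly one mark for each term and satisfies
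\[
e(m,k)=e(m',k')\iff n_m+k=n_{m'}+k' .
\]
If $\alpha=\omega$ and $C$ is accepting, this also holds for every infinite sequence.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Choice of constants.}
Call a path \emph{$\kappa$-rising} if its height never decreases by more than $\kappa$ from a position to any later one. Call it \emph{$\kappa$-falling} if its height never increases by more than $\kappa$.

Since $C$ is useful, there is an accepting $\alpha$-run $\pi\pi'$ in which $\pi$ ends at $c$. We may assume that $\pi'$ is $\kappa$-rising for some $\kappa$. This is trivial if $\alpha=*$, so let $\alpha=\omega$. If some configuration occurs infinitely often in $\pi'$, we replace a suffix by the repetition of a closed path that visits $F$. Otherwise the heights tend to infinity. Then there are infinitely many positions of positive height after which the height is never smaller. Choose two of them with the same state and with a visit to $F$ in between. The transitions between them never inspect the initial stack, so we can repeat them forever. In both cases the new path has the required property.

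The heights on $H_1^j$ are bounded independently of $j$. Moreover $u^n$ is $|u|$-rising and $v^n$ is $|v|$-falling. So we can fix $\kappa$ such that, for all $j$ and $n$,
\begin{equation}\label{eq:mono}
\pi H_1^jxu^n\ \text{ and }\ H_1^j\pi'\ \text{ are $\kappa$-rising},\qquad
yv^nzH_1^j\ \text{ is $\kappa$-falling},
\end{equation}
where the last path starts at $\langle p,sw^n\rangle$. The constant $\kappa$ does not depend on $K$.

\emph{The sentence.}
Let $D=K+4\kappa+1$ and $W=|u^Dyv^D|$. Let $\theta_0,\ldots,\theta_W$ be the stacks on the path $u^Dyv^D$ from $\langle p,\varepsilon\rangle$. Thus $\theta_0=\theta_W=\varepsilon$, and $\theta_{k\lambda}=w^k$ for $k\le D$. Define
\[
\mt=\bigwedge_{\substack{0\le i<j\le W\\ \theta_i=\theta_j}}\X^i\dn\X^{j-i}\up
\ \wedge\bigwedge_{\substack{0\le i<j\le W\\ \theta_i\ne\theta_j}}\X^i\dn\X^{j-i}\neg\up,
\qquad
\mk=\mt\wedge\bigwedge_{j=1}^{W}\neg\X^j\mt .
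\]

\emph{Proof of (A).}
Suppose that $\mt$ holds at position $i$ of a run with stacks $s_0,s_1,\ldots$. Then the \emph{window} $[i,i+W]$ exists, and $\theta_j\mapsto s_{i+j}$ is a well-defined bijection between two sets of stacks. On each side, join two distinct stacks when they occur consecutively. This yields two subtrees of $\Gamma^*$, and the bijection is an isomorphism between them. Distances in a subtree agree with distances in the whole tree, so
\begin{equation}\label{eq:iso}
\dist(s_{i+j},s_{i+j'})=\dist(\theta_j,\theta_{j'})\qquad(0\le j,j'\le W).
\end{equation}
Since $K\le D$ and $K\lambda\le W$, property (A) follows.

\emph{Proof of (B).}
Let $Z=H_1^W$, and consider the run
\[
\pi\,Z\,H_{W+n_0}\,Z\,H_{W+n_1}\,Z\cdots .
\]
If the sequence is finite, we append $\pi'$ after the last $Z$ and obtain an accepting $\alpha$-run. If it is infinite and $C$ is accepting, the run is accepting because it visits $c$ infinitely often. Let $\sigma_m$ be the position at which the factor $y$ of $H_{W+n_m}$ begins. We call it a \emph{summit}. Consecutive summits are more than $2W$ apart.

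By~\eqref{eq:iso}, a matching window has equal stacks at its two ends and contains two stacks at distance $D\ell>4\kappa$. In a $\kappa$-rising or $\kappa$-falling path, a window with equal ends has all its heights within $\kappa$ of the height of the ends. By~\eqref{eq:diam}, its stacks are then at distance at most $4\kappa$. So no matching window lies in one of the paths~\eqref{eq:mono}.

The run is covered by factors of the forms
\[
\pi Zxu^n,\qquad u^Wyv^W,\qquad yv^nzZ,\qquad Zxu^n,\qquad Z\pi',
\]
where consecutive factors overlap in at least $W$ transitions. Every window thus lies in one of them. A matching window must lie in a factor $u^Wyv^W$, and neither within $u^W$ nor within $yv^W$. Hence it starts in $[\sigma_m-W,\sigma_m]$ for some $m$. Conversely, a matching window does start at $\sigma_m-D\lambda$. It follows that the marks are exactly the last matching positions of the intervals $[\sigma_m-W,\sigma_m]$, one for each $m$.

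The factors $u^Wyv^W$ around different summits differ only by the untouched prefix $sw^{n_m}$ of their stacks. So $i_m=\sigma_m-o$, where $o\le D\lambda$ does not depend on $m$.

We claim that $o\ge K\lambda$. Suppose not, and let $h$ be the height at $\sigma_m$. Then $i_m$ lies in the last $K$ copies of $u$, so its height is at least $h-K\ell$. On the other hand $i_m+W\ge\sigma_m+|yv^D|$. By~\eqref{eq:mono}, the height at $i_m+W$ is at most $h-D\ell+\kappa<h-K\ell$. This is impossible, since the two stacks are equal.

Write $o=g\lambda-j$ with $0\le j<\lambda$. By the claim, all positions $i_m+k\lambda$ with $k\le K$ lie on the slope $u^{W+n_m}$. Therefore
\[
e(m,k)=s\,w^{W-g+n_m+k}\,\theta_j ,
\]
which gives (B).
\end{proof}

\subsection{Simulating a counter machine}

In an arbitrary run, two stacks of the same height need not be equal. We can trust a successful equality test, but not a failed one. We therefore simulate machines that never test that a counter is nonzero.

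A \emph{$\mathbb Z$-machine} has a finite control graph with transitions numbered $1,\ldots,N$, some of them \emph{final}, and three integer counters. Each transition $t$ has a set $\test(t)\subseteq\{1,2,3\}$ and updates $a_1(t),a_2(t),a_3(t)\in\{-1,0,1\}$. We require $\test(1)=\{1,2,3\}$. A \emph{computation} is a path $t_0t_1\cdots$ of the control graph with $t_0=1$ and
\begin{equation}\label{eq:comp}
\sum_{i<\tau}a_j(t_i)=0\qquad\text{whenever }j\in\test(t_\tau).
\end{equation}
It is \emph{halting} if it is finite and ends with a final transition. It is \emph{recurring} if it has infinitely many occurrences of final transitions.

\begin{lemma}\label{lem:machine}
For $\mathbb Z$-machines, the existence of a halting computation is $\Sigma^0_1$-hard, and the existence of a recurring computation is $\Sigma^1_1$-hard.
\end{lemma}

\begin{proof}
For nondeterministic two-counter Minsky machines started with zero counters, reaching a designated state is $\Sigma^0_1$-hard~\cite{Minsky67}, and visiting it infinitely often is $\Sigma^1_1$-hard~\cite{AH94}. Keep the increments and zero-tests of such a machine. Replace each decrement of counter $j$ by the following program, on fresh states:
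\begin{enumerate}
\item subtract $1$ from counter $j$;
\item move one unit from counter $j$ to counter $3$ any number of times, then test counter $j$ for zero;
\item move one unit from counter $3$ to counter $j$ any number of times, then test counter $3$ for zero.
\end{enumerate}
If counter $3$ is initially zero, the program can be completed iff counter $j$ is positive, and its total effect is then a decrement of counter $j$. Add a transition numbered $1$, from a fresh state to the initial state, that tests all counters and changes none. Declare final the transitions that enter the designated state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take a $\mathbb Z$-machine with $N$ transitions, and apply Lemma~\ref{lem:mark} with $K=5(N+3)+1$. We refer to the mark $i_m$ by its index $m$.

One transition is encoded by five consecutive marks, so the marks form five interleaved \emph{tracks} $0,\ldots,4$. Transition $t$ advances track $j$ by $d_j(t)$ units, where
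\[
d_0(t)=t+3,\qquad d_j(t)=2+a_j(t)\quad(j=1,2,3),\qquad d_4(t)=2 .
\]
Track $0$ names the transition, and it is the only track that advances by more than $3$. Counter $j$ is the difference between tracks $j$ and $4$. A counter is also represented by two increasing quantities in~\cite{DLS10}. To pass from a mark to the next ones without the until operator, we count the marks up to the last repetition of a datum. The idea of using repeated data to make $\F$ act as a next-step operator appears in~\cite{FS09}.

\emph{Auxiliary formulae.}
For $k,k'\le K$ and $r\ge1$, let
\[
\Diamond\psi=\X\F(\mk\wedge\psi),\qquad
\ld_k\,\psi=\X^{k\lambda}\dn\psi,\qquad
\eq_k=\X^{k\lambda}\up,
\]
\[
E^r_{k,k'}=\ld_k\big(\Diamond^r\eq_{k'}\wedge\neg\Diamond^{r+1}\eq_{k'}\big).
\]
By (A), $\ld_k\Diamond^r\eq_{k'}$ holds at mark $m$ iff $e(m',k')=e(m,k)$ for some $m'\ge m+r$. Hence
\begin{equation}\label{eq:E}
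E^r_{k,k'}\text{ holds at $m$ iff $m+r$ is the greatest $m'$ with }e(m',k')=e(m,k).
\end{equation}
For $1\le d\le N+3$, for transitions $t$, and for sentences $\psi$, define the sentences
\[
\begin{array}{rcll}
\stp_d&=&E^5_{5d,0}\wedge E^5_{5d+1,1},\\[2pt]
\tr_t&=&\stp_{t+3},\\[2pt]
\zero_j&=&E^{4-j}_{4-j,0}&(1\le j\le3),\\[2pt]
\at_{t,j}\,\psi&=&\ld_{5(t+3)}\Diamond^j(\psi\wedge\Diamond^{5-j}\eq_0)&(1\le j\le5).
\end{array}
\]
The following facts hold in \emph{every} run of $\A$.
\begin{itemize}
\item[(F1)] At most one sentence $\stp_d$ holds at a given mark.
\item[(F2)] If $\tr_t$ holds at $m$, then $\at_{t,j}\,\psi$ holds at $m$ iff $\psi$ holds at $m+j$.
\item[(F3)] If $\stp_{b_i}$ holds at $m+5i$ for all $i<r$, then for $0\le k\le3$,
\[
\dist\big(e(m,k),e(m+5r,k)\big)=5\ell\sum_{i<r}b_i .
\]
\end{itemize}

For (F1), note that $\stp_d$ at $m$ implies $e(m+5,0)=e(m,5d)$, and that $k\mapsto e(m,k)$ is injective by (A).

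For (F2), a witness for $\at_{t,j}\,\psi$ consists of marks $m<m_1<\cdots<m_5$ such that $\psi$ holds at $m_j$ and $e(m_5,0)=e(m,5(t+3))$. By~\eqref{eq:E}, the greatest index satisfying this equality is $m+5$. So the only candidate is $m+1,\ldots,m+5$, and it is a witness iff $\psi$ holds at $m+j$.

For (F3), assume $r\ge1$ and consider the sequence of stacks
\[
e(m,k),\,e(m,k+1),\ldots,e(m,5b_0)=e(m+5,0),\,e(m+5,1),\ldots,e(m+5r,k).
\]
It has $5\sum_{i<r}b_i$ steps. Any three consecutive terms have the form $e(m',h),e(m',h+1),e(m',h+2)$. At a junction this follows from the second conjunct of $\stp_d$, which gives $e(m'+5,1)=e(m',5d+1)$. By (A), consecutive terms are at distance $\ell$ and terms two apart are at distance $2\ell$. Joining consecutive terms by shortest paths thus produces a walk that never immediately retraces an edge. In a tree, such a walk is a shortest path. This proves (F3).

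\emph{The reduction.}
Consider the sentences below, where $t$ ranges over the transitions.
\begin{itemize}
\item[(i)] The simulation starts:\quad $\F(\mk\wedge\tr_1)$.
\item[(ii)$_t$] Transition $t$ performs its updates and tests:
\[
\G\Big(\mk\wedge\tr_t\Rightarrow\bigwedge_{j=1}^4\at_{t,j}\,\stp_{d_j(t)}\wedge\bigwedge_{j\in\test(t)}\at_{t,j}\,\zero_j\Big).
\]
\item[(iii)$_t$] Transition $t$ is followed by some transition $t'$ that leaves its target:
\[
\G\Big(\mk\wedge\tr_t\Rightarrow\at_{t,5}\bigvee_{t'}\tr_{t'}\Big).
\]
\end{itemize}
Let $\phi_{\rm halt}$ be the conjunction of (i), of all (ii)$_t$, of (iii)$_t$ for non-final $t$, and of $\F\G\neg\mk$. Let $\phi_{\rm rec}$ be the conjunction of (i), of all (ii)$_t$ and (iii)$_t$, and of $\G\F(\mk\wedge\bigvee_{t\text{ final}}\tr_t)$. Both are sentences of $\Lo$, computable from the machine.

We show that $\A\models^\alpha\phi_{\rm halt}$ iff there is a halting computation. When $\alpha=\omega$ and $C$ is accepting, we also show that $\A\models^\omega\phi_{\rm rec}$ iff there is a recurring computation. By Lemma~\ref{lem:machine}, this proves the theorem.

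\emph{From runs to computations.}
Suppose that a run satisfies one of the two sentences. By (i), $\tr_1$ holds at some mark $m_0$. Put $m_\tau=m_0+5\tau$. Using (iii) and (F2), we build a path $t_0t_1\cdots$ of the control graph such that $t_0=1$ and $\tr_{t_\tau}$ holds at $m_\tau$. For $\phi_{\rm halt}$ we stop at the first final transition, which is reached because there are finitely many marks. For $\phi_{\rm rec}$ the path is infinite. By (ii) and (F2), $\stp_{d_j(t_\tau)}$ holds at $m_\tau+j$ for $1\le j\le4$.

Let $j\in\test(t_\tau)$. Since also $j\in\test(t_0)$, the sentence $\zero_j$ holds at $m_0+j$ and at $m_\tau+j$. By~\eqref{eq:E},
\[
e(m_0+j,4-j)=e(m_0+4,0)\quad\text{and}\quad e(m_\tau+j,4-j)=e(m_\tau+4,0).
\]
Compute the distance between these two stacks by (F3), once along track $j$ and once along track $4$. We get $\sum_{i<\tau}(2+a_j(t_i))=2\tau$, which is~\eqref{eq:comp}. So the path is a computation.

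In the case of $\phi_{\rm rec}$, every mark from $m_0$ on is some $m_\tau+j$ with $0\le j\le4$. By (F1), it satisfies $\tr_t$ only if $j=0$ and $t=t_\tau$. The last conjunct of $\phi_{\rm rec}$ then shows that the computation is recurring.

\emph{From computations to runs.}
Let $(t_\tau)_{\tau<R}$ be a halting computation, or a recurring one with $R=\omega$. For natural numbers $\tau\le R$ and for $0\le j\le4$, put
\[
n_{5\tau+j}=j+5\sum_{i<\tau}d_j(t_i),
\]
and take the run given by (B). These numbers are pairwise distinct, because each track is strictly increasing and has its own residue modulo $5$. By (B) and~\eqref{eq:E}, $E^r_{k,k'}$ therefore holds at $m$ iff $n_{m+r}$ exists and equals $n_m+k-k'$.

Consequently, $\stp_d$ holds at $5\tau+j$ iff $\tau<R$ and $d=d_j(t_\tau)$. In particular, the marks satisfying $\tr_t$ are exactly the marks $5\tau$ with $\tau<R$ and $t_\tau=t$. Also, $\zero_j$ holds at $5\tau+j$ iff $\sum_{i<\tau}a_j(t_i)=0$. With (F2), this gives (i), (ii) and the required instances of (iii).

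If the computation is halting, there are finitely many marks, and by (A) the last position of a finite run is not one of them. So $\F\G\neg\mk$ holds. If it is recurring, the last conjunct of $\phi_{\rm rec}$ holds by the description of $\tr_t$ just given.
\end{proof}

\subsection{The classification}

\begin{theorem}[Main theorem]\label{thm:main}
Let $\A$ be a pushdown automaton, and let $\mathcal L$ be a logic between $\Lo$ and $\FO$.
\begin{enumerate}
\item $\MC^\alpha(\A,\mathcal L)$ is decidable iff $\A$ is $\alpha$-tame.
\item If $\A$ is not $*$-tame, then $\MC^*(\A,\mathcal L)$ is $\Sigma^0_1$-complete.
\item If $\A$ has an $\omega$-useful infinite accepting component, then $\MC^\omega(\A,\mathcal L)$ is $\Sigma^1_1$-complete.
\item If $\A$ is a one-counter automaton that has no such component and is not $\omega$-tame, then $\MC^\omega(\A,\mathcal L)$ is $\Sigma^0_1$-complete.
\end{enumerate}
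Items 1, 2 and 4 also hold for $\mathcal L=\MSO$. The conditions on $\A$ are decidable, and they are in \textsc{NLogSpace} for one-counter automata.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:dec} gives decidability, and Theorem~\ref{thm:hard} gives all the lower bounds. For the upper bound in item 2, enumerate the finite accepting runs and evaluate the sentence on each. For item 3, an infinite run is coded by a function $\mathbb N\to\mathbb N$, and being an accepting run that satisfies a given $\FO$ sentence is an arithmetical property of this function. The upper bound in item 4 is Proposition~\ref{prop:re}. The last assertion is Proposition~\ref{prop:test}.
\end{proof}

\subsection{Pure formulae with two variables}

We use the following result of~\cite[Sect.~4]{DLS10}. Given a one-counter automaton $\B$ without $\mathtt{skip}$ and a sentence $\phi$ of $\FO_2(\sim,<)$, deciding $\B\models^\alpha\phi$ is $\Sigma^0_1$-hard for $\alpha=*$ and $\Sigma^1_1$-hard for $\alpha=\omega$.

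That paper removes the state predicates by encoding states as patterns of counter moves, and it reads these patterns with two extra variables. We keep the idea of patterns. To read them with no extra variable, we first define the counter value modulo $3$. Recall the one-state automaton $\U$ of Example~\ref{ex}.

\begin{theorem}\label{thm:fo2}
Model checking $\U$ against pure sentences of $\FO_2(\sim,<,+1)$ is $\Sigma^0_1$-complete over finite runs and $\Sigma^1_1$-complete over infinite runs.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:main}. For the lower bounds, take $\B$ and $\phi$ as above, and let $q_1,\ldots,q_m$ be the states of $\B$.

\emph{Encoding.}
Write runs of $\U$ as words over $\{+,-\}$, and let
\[
I={+}{+}{-}{+}{+},\qquad S_i={-}{-}{+}{+}({-}{+})^i\quad(i\ge1),
\]
\[
M(\mathtt{inc})=I,\qquad M(\mathtt{dec})={-}{-}{-},\qquad M(\mathtt{ifzero})=\varepsilon .
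\]
A path $q_{i_0}\xrightarrow{l_1}q_{i_1}\xrightarrow{l_2}\cdots$ from the initial state in the control graph of $\B$ is encoded by the word $I\,S_{i_0}M(l_1)S_{i_1}M(l_2)\cdots$. In an encoding, the factor ${-}{-}{+}$ occurs exactly at the beginnings of the blocks $S_i$. Each such block is followed by ${+}{+}$, by ${-}{-}$, or by nothing. So a block $S_i$ begins exactly where the word continues with $S_i$ but not with $S_{i+1}$. The counter value there is $3(n+1)$, where $n$ is the sum of the updates of $\B$ so far. The encoding is a run of $\U$ iff all these sums are nonnegative.

\emph{Reading the moves.}
A position $\vx$ is \emph{fresh} if $\neg\exists\vy\,(\vy<\vx\wedge\vy\sim\vx)$. If a property of a position is definable with two variables, then so is that property at a fixed offset, by using the two variables alternately. Give a fresh position $\vx$
\begin{itemize}
\item colour $1$ if $\vx>0$ and $\vx+1$ is fresh;
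\item colour $2$ if $\vx+1$ is not fresh and $\vx+3$ is fresh;
\item colour $0$ otherwise.
\end{itemize}
Give every other position the colour of the fresh position with the same value. Each colour is definable by a pure formula with two variables.

Let $\gamma$ say that the colour of every fresh position $\vx>0$ is the colour of $\vx-1$ plus one, modulo $3$. In a run of $\U$, the first occurrence of $n+1$ directly follows an occurrence of $n$. So under $\gamma$, colour and counter value differ by a constant modulo $3$, and the colours of two consecutive positions determine the move between them. We can then express that a given word over $\{+,-\}$ starts at $\vx$. Let $\st_i(\vx)$ say that $S_i$ starts at $\vx$ and $S_{i+1}$ does not.

Every encoding that is a run satisfies $\gamma$. Indeed, the maximum value reached before a block is always a multiple of $3$. The fresh positions other than $0$ are therefore those at offsets $1$, $2$ and $5$ in the blocks $I$ that reach a new maximum. Each such block is followed by some $S_i$, which reaches no new value. So these positions get colours $1$, $2$ and $0$ respectively, and position $0$ gets colour $0$. Thus the colour is the counter value modulo $3$.

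\emph{The sentence.}
Let $\phi'$ be the conjunction of $\gamma$ and the following statements.
\begin{enumerate}
\item The word begins with $I$, and $\st_{i_0}$ holds at position $5$, where $q_{i_0}$ is initial.
\item Whenever $\st_i(\vx)$ holds, either the word ends after this $S_i$ and $q_i$ is accepting, or there is a transition $\langle q_i,l,q_{i'}\rangle$ such that $S_iM(l)$ starts at $\vx$ and $\st_{i'}$ holds at its end. If $l=\mathtt{ifzero}$, we also require $\vx$ to have the same value as position $5$.
\item If $\alpha=\omega$, every position is followed by one that satisfies $\st_i$ for some accepting $q_i$.
\item The sentence $\phi$ holds once its quantifiers are restricted to $\bigvee_i\st_i$ and each predicate $q_i$ is replaced by $\st_i$.
\end{enumerate}
This is a pure sentence of $\FO_2(\sim,<,+1)$. By induction on the blocks, $\gamma$ and items 1--3 hold in an accepting $\alpha$-run of $\U$ iff it encodes an accepting $\alpha$-run of $\B$. The beginnings of the blocks $S_i$, with $<$, $\sim$ and the predicates $\st_i$, then form a copy of that run of $\B$. Hence $\U\models^\alpha\phi'$ iff $\B\models^\alpha\phi$.
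\end{proof}

The number of variables is optimal, since a formula with one variable cannot compare two positions.

\section{Conclusion}

Decidability of model checking memoryful logics over a one-counter or pushdown automaton depends on a single property: whether an accepting run can visit an infinite strongly connected component. If none can, $\MSO$ with ordered data is decidable. If one can, pure freeze LTL with one register, $\X$ and $\F$ is already undecidable. So for these logics the decidability result of~\cite{DLS10} extends to the tame automata and to no other automaton, and its undecidability result holds for each of the remaining automata separately.

Some questions remain open. Lemma~\ref{lem:oca} fails for larger stack alphabets, and in the middle row of Figure~\ref{fig:summary} we have only $\Sigma^0_1$-hardness for pushdown automata over infinite runs. We have not determined which automata have a decidable problem for two-variable logic, or for $\Lo$ without $\X$. Finally, our decision procedure is nonelementary, and it would be useful to know which tame automata keep the \textsc{PSpace} bound of the deterministic case.

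\end{document}
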